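\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Etingof--Schiffmann Theorem\\
on Classical Dynamical r-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Introduction.} Dynamical r-matrices for a pair of Lie algebras
$\l\subset\g$ are equivariant solutions $r:\l^*\to\g\otimes\g$ of the
classical dynamical Yang-Baxter equation (CDYBE) whose symmetric part is a
fixed invariant tensor $\Omega/2$; see \cite{Fe}, \cite{EV}. Etingof and
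Schiffmann \cite{ES} classified the formal ones up to gauge
transformations. They assumed that $\l$ has an invariant complement $\m$
and that $\Omega\in(\l\otimes\l)\oplus(\m\otimes\m)$, and they identified
the moduli space with an explicit affine variety $\cM_\Omega$.

The hard part of their theorem is the existence of a solution for each
point of $\cM_\Omega$. The proof in \cite{ES} takes the Alekseev-Meinrenken
solution \cite{AM} as an input, checks by a long computation that a system
of differential equations is integrable, and then uses a lemma from
\cite{S} to show that a flow preserves a variety. Parmentier and Pujol
\cite{PP} extended the theorem to a class of Lie quasi-bialgebras and found
a closed formula for the solution. Their construction uses the Drinfeld
double and a generalized Alekseev-Meinrenken solution. Calaque \cite{C}
obtained a version over $\C[[\hbar]]$ of the case $\Omega=0$ from an
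$L_\infty$-quasi-isomorphism.

This paper gives a proof which needs only the basic rules for the Schouten
bracket. We impose the condition
$(\lambda\otimes1)(r(\lambda)-\Omega/2)=0$ and solve just the contraction
of CDYBE with $\lambda$, which is a recursion. The Bianchi identity then
shows that the error in the full equation has no term of lowest degree, so
it vanishes. This one step replaces both the integrability computation and
the flow argument. The Alekseev-Meinrenken theorem, which is itself not
easy to check directly (see \cite{PF}), comes out as a special case. Moreover, the
description of the moduli space turns out to need {\bf no hypothesis on
$\Omega$} beyond invariance. We have not found it in this generality in
the literature.

The tools are not new. Solving the gauge-fixed part of a Maurer-Cartan
equation and recovering the rest from the Bianchi identity is the method of
Kuranishi \cite{K} (see also \cite{G}); Fedosov \cite{Fed} used it with a
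Koszul homotopy, as we do. The Maurer-Cartan form of CDYBE and the homotopy
of Section 4 appear in \cite[Sections 1.1 and 2.1]{C}, which is the work
closest to ours. The bivector of Section 1 comes from Xu \cite{X} and Liu
and Xu \cite{LX}; see also \cite{EE}, \cite{Al}. The degree-by-degree
construction of gauge transformations follows \cite{EV}, \cite{ES}. Our
contribution is to show that these tools give the whole theorem directly,
for every $\Omega$.

Section 1 rewrites CDYBE by means of the Schouten bracket and derives the
Bianchi identity. Section 2 treats gauge transformations. The results are
stated in Section 3 and proved in Section 4. No result of the papers cited
above is used in the proofs.

\section{The dynamical Yang-Baxter equation}

\paragraph{}Fix a finite-dimensional complex Lie algebra $\g$, a
subalgebra $\l$ with basis $e_1,\dots,e_n$, and $\Omega\in(S^2\g)^\g$. Let
$x_i(\lambda)=\lambda(e_i)$ be the coordinates on the formal neighborhood
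$D$ of $0\in\l^*$. Put $\cO=\C[[x_1,\dots,x_n]]$ and
$\partial_i=\partial/\partial x_i$. A function $D\to V$ is an element of
$V[[x_1,\dots,x_n]]$, and $O(k)$ stands for terms of degree at least $k$ in
the $x_i$. Set
$$c_{ij}(\lambda)=\lambda([e_i,e_j]),\qquad v_i=\sum_jc_{ij}\partial_j.$$
A function $a$ with values in an $\l$-module is \emph{equivariant} if
$e_i\cdot a+v_i(a)=0$ for all $i$. We embed $\Lambda^k\g$ in
$\g^{\otimes k}$ by antisymmetrizing without factorials. Thus
$y\wedge z=y\otimes z-z\otimes y$, and $y\wedge w=\Alt(y\otimes w)$ for
$w\in\Lambda^2\g$, where $\Alt$ is the sum over cyclic permutations of the
three factors.

A \emph{dynamical r-matrix} is an equivariant function
$r:D\to\g\otimes\g$ with $r+r^{21}=\Omega$ which solves CDYBE:
$$\sum_i\Alt(e_i\otimes\partial_ir)+CYB(r)=0,$$
where $CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]$. We always
write $r=\frac\Omega2+\rho$ with $\rho:D\to\Lambda^2\g$. Since $\Omega$ is
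invariant,
\begin{equation}\label{E:phi}
\phi:=\tfrac14CYB(\Omega)=\tfrac14[\Omega^{12},\Omega^{13}]
=\tfrac14[\Omega^{13},\Omega^{23}],
\end{equation}
and hence $\phi\in(\Lambda^3\g)^\g$. Among the six mixed terms of $CYB(r)$,
the two containing a given $\Omega^{ab}$ cancel, because $\Omega$ is
invariant and $\rho$ is skew. So $CYB(r)=CYB(\rho)+\phi$.

\paragraph{}Let $A=\bigoplus_i\cO\partial_i\oplus(\cO\otimes\g)$ be the Lie
algebroid $TD\times\g$. For vector fields $u,u'$ and functions
$a,a':D\to\g$ its bracket is
$$[u+a,u'+a']=[u,u']+u(a')-u'(a)+[a,a'].$$
The exterior algebra $\Lambda A$ over $\cO$ carries the Schouten bracket,
a graded Lie bracket of degree $-1$. We recall the rules that we need. For
$X=u+a\in A$, the operator $[X,\cdot\,]$ is the derivation of $\Lambda A$
which acts by $u$ on $\cO$ and by the above bracket on $A$. For $X,Y\in A$
and $R\in\Lambda A$,
\begin{equation}\label{E:schouten}
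[X\wedge Y,R]=X\wedge[Y,R]-Y\wedge[X,R].
\end{equation}
The bracket is symmetric on $\Lambda^2A$, and the Jacobi identity gives
$[\pi,[\pi,\pi]]=0$ for $\pi\in\Lambda^2A$.

On the subalgebra $\cO\otimes\Lambda\g$ the bracket is $\cO$-bilinear. By
(\ref{E:schouten}),
$$[\rho,\rho]=\Alt[\rho^{12}+\rho^{13},\rho^{23}]=2\,CYB(\rho),$$
since the three terms of $CYB(\rho)$ are cyclic permutations of one another.
Define $da=\sum_ie_i\wedge\partial_ia$ for $a\in\cO\otimes\Lambda\g$. Then
CDYBE is the equation $F(\rho)=0$, where
$$F(\rho)=d\rho+\tfrac12[\rho,\rho]+\phi .$$
Put $E_i=e_i+v_i\in A$, so that $a$ is equivariant exactly when
$[E_i,a]=0$ for all $i$. Finally, set
$$P=\sum_ie_i\wedge\partial_i,\qquad
Q=\tfrac12\sum_{i,j}c_{ij}\,\partial_i\wedge\partial_j,\qquad
\pi_\rho=P-Q+\rho .$$
Note that $\sum_iv_i\wedge\partial_i=-2Q$.

\begin{lem}\label{L:pi}
We have $[\pi_0,\pi_0]=0$, and for $a\in\cO\otimes\Lambda\g$,
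$$[\pi_0,a]=da-\sum_i\partial_i\wedge[E_i,a].$$
\end{lem}
\begin{proof}
Formula (\ref{E:schouten}) gives
$[P,P]=\sum_{i,j}[e_i,e_j]\wedge\partial_i\wedge\partial_j=2[P,Q]$. Also
$[Q,Q]=0$, as $Q$ is the Lie-Poisson bivector of $\l^*$. This proves the
first claim. For the second, apply (\ref{E:schouten}) to
$\pi_0=\sum_i(e_i+\frac12v_i)\wedge\partial_i$ and use
$\sum_iv_i\wedge\partial_ia=-\sum_i\partial_i\wedge v_i(a)$.
\end{proof}

\begin{prop}\label{P:bianchi}
Let $\rho:D\to\Lambda^2\g$ be a function.
\begin{enumerate}
\item[(a)] $\frac\Omega2+\rho$ is a dynamical r-matrix if and only if
$\frac12[\pi_\rho,\pi_\rho]+\phi=0$.
\item[(b)] If $\rho$ is equivariant, then $F=F(\rho)$ satisfies the Bianchi
identity
\begin{equation}\label{E:bianchi}
dF+[\rho,F]=0.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{L:pi},
$$\tfrac12[\pi_\rho,\pi_\rho]+\phi=F(\rho)-\sum_i\partial_i\wedge[E_i,\rho],$$
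which proves (a). If $\rho$ is equivariant, the right side is $F$. We have
$[\pi_\rho,\phi]=0$ because $\phi$ is constant and $\g$-invariant, so the
Jacobi identity gives $[\pi_\rho,F]=0$. By Lemma \ref{L:pi}, the component
of this equation in $\cO\otimes\Lambda^4\g$ is (\ref{E:bianchi}).
\end{proof}

\section{Gauge transformations}

\paragraph{}Let $G$ be the simply connected group of $\g$. A map $g:D\to G$
with $g(0)=1$ has the form $g=e^\chi$, with $\chi:D\to\g$ and $\chi(0)=0$.
We compute with it in $U(\g)[[x_1,\dots,x_n]]$. It is equivariant if
$v_i(g)+e_ig-ge_i=0$ for all $i$, and this holds whenever $\chi$ is
equivariant. The equivariant maps form the gauge group
$\mathrm{Map}_0(D,G)^\l$. For $g$ in this group put
$\theta_i=(\partial_ig)g^{-1}$ and define $r^g=\frac\Omega2+\rho^g$ by
\begin{equation}\label{E:gauge}
\rho^g=\Ad_g\rho-\sum_ie_i\wedge\theta_i
+\tfrac12\sum_{i,j}c_{ij}\,\theta_i\wedge\theta_j .
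\end{equation}

\begin{prop}
Formula (\ref{E:gauge}) defines an action of $\mathrm{Map}_0(D,G)^\l$ on
the set of dynamical r-matrices.
\end{prop}
\begin{proof}
View $u+a\in A$ as a differential operator on $U(\g)[[x_1,\dots,x_n]]$,
with $a$ acting by left multiplication. Conjugation by $g$ is an
automorphism $\sigma_g$ of the Lie algebroid $A$, and hence of $\Lambda A$,
and $\sigma_{g_1g_2}=\sigma_{g_1}\sigma_{g_2}$. It acts by $\Ad_g$ on
$\cO\otimes\Lambda\g$, so it fixes $\phi$. It sends $\partial_i$ to
$\partial_i-\theta_i$, and it fixes $E_i$ because $g$ is equivariant.
Since $\pi_0=\sum_iE_i\wedge\partial_i+Q$, we get
$$\sigma_g(\pi_0)=\pi_0-\sum_iE_i\wedge\theta_i+\sum_iv_i\wedge\theta_i
+\tfrac12\sum_{i,j}c_{ij}\,\theta_i\wedge\theta_j .$$
Thus $\sigma_g(\pi_\rho)=\pi_{\rho^g}$, and Proposition \ref{P:bianchi}(a)
applies.
\end{proof}

The set of orbits is the moduli space $\cM(\g,\l,\Omega)$.

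\paragraph{Remark 1.} Put $\eta_i=g^{-1}\partial_ig$,
$\overline\eta_g=\sum_ie_i\otimes\eta_i$ and
$\tau_g=\sum_{i,j}c_{ij}\,\eta_i\otimes\eta_j$. Equivariance of $g$ means
that $\Ad_ge_i=e_i+\sum_jc_{ij}\theta_j$, so (\ref{E:gauge}) is the usual
formula
$$r^g=\Ad_g(r-\overline\eta_g+\overline\eta_g^{21}-\tau_g).$$
The arXiv version of \cite{ES} prints $+\tau_g$ here, while \cite{EE}
prints $-\tau_g$. The minus sign is forced. Changing it would add
$\sum_{i,j}[e_i,e_j]\wedge\eta_i(0)\wedge\eta_j(0)$ to the value of
$F(\rho^g)$ at $0$. This is nonzero for $\g=\l=\mathfrak{sl}_2\simeq\l^*$
and $g=e^\lambda$.

\section{The structure of the moduli space}

\paragraph{}The two hypotheses of \cite{ES} are:
\begin{enumerate}
\item[i)] $\g=\l\oplus\m$ with $[\l,\m]\subset\m$;
\item[ii)] $\Omega=\Omega_\l+\Omega_\m$ with $\Omega_\l\in\l\otimes\l$ and
$\Omega_\m\in\m\otimes\m$.
\end{enumerate}
We assume i) from now on, and ii) only where we say so. Every
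$\lambda\in\l^*$ is extended to $\g$ by zero on $\m$. For
$a\in\cO\otimes\Lambda\g$, let $p(a)\in\Lambda\m\simeq\Lambda(\g/\l)$ be the
projection of $a(0)$. The variety in question is
$$\cM_\Omega=\Big\{r_0\in\tfrac\Omega2+(\Lambda^2\m)^\l\;\Big|\;
CYB(r_0)=0\text{ in }\Lambda^3(\g/\l)\Big\}.$$
Call $r=\frac\Omega2+\rho$ \emph{radial} if
$(\lambda\otimes1)\rho(\lambda)=0$. The linear term of this condition says
that $\rho(0)\in\Lambda^2\m$, so $\rho(0)=p(\rho)$ for radial $r$.

\begin{theo}\label{T:main}
Assume i). Every gauge class of dynamical r-matrices contains exactly one
radial element, and $r\mapsto r(0)$ is a bijection from the set of radial
dynamical r-matrices onto $\cM_\Omega$. Hence there is a bijection
$$\cM(\g,\l,\Omega)\simeq\cM_\Omega,$$
which sends the class of $\frac\Omega2+\rho$ to $\frac\Omega2+p(\rho)$.
\end{theo}

Under ii) the tensor $\Omega_\l$ is symmetric and $\l$-invariant. Put
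$\mu=(\lambda\otimes1)\Omega_\l\in\l$ and
$$r^\l_{AM}(\lambda)=\frac{\Omega_\l}2+\big(1\otimes f(\ad\mu)\big)\Omega_\l,
\qquad f(z)=\frac1z-\frac12\coth\frac z2 .$$
This is the Alekseev-Meinrenken function. We do not assume that it solves
CDYBE.

\begin{theo}\label{T:form}
Assume i) and ii). A dynamical r-matrix is radial if and only if it has the
form $r^\l_{AM}+\frac{\Omega_\m}2+t$ with $t:D\to\Lambda^2\m$.
\end{theo}

Together these statements give the main theorem of Etingof and Schiffmann.

\begin{cor}[\cite{ES}, Theorem 3 and Corollary 3.3]
Assume i) and ii). For each $r_0\in\cM_\Omega$ exactly one dynamical
r-matrix of the form $r=r^\l_{AM}+\frac{\Omega_\m}2+t$,
$t:D\to\Lambda^2\m$, satisfies $r(0)=r_0$. These r-matrices represent each
gauge class exactly once, so $\cM(\g,\l,\Omega)\simeq\cM_\Omega$.
\end{cor}

For $\l=\g$ we have $\m=0$ and $\cM_\Omega=\{\Omega/2\}$, which gives the
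following.

\begin{cor}[\cite{AM}, \cite{ES}]
The function $r^\g_{AM}$ is a dynamical r-matrix, and every dynamical
r-matrix for $\l=\g$ is gauge-equivalent to it.
\end{cor}

\paragraph{Remark 2.} Theorem \ref{T:main} applies in cases where ii) fails
for every choice of $\m$. Let $\l\neq0$, let $\g=\l\ltimes\l^*$, and let
$\Omega$ be the inverse of the canonical pairing. Condition ii) would make
$\l$ nondegenerate for this pairing, whereas $\l$ is isotropic. For
$\m=\l^*$ we have $[\m,\m]=0$ and $\phi\in\l\wedge\Lambda^2\m$, so
$\cM(\g,\l,\Omega)\simeq(\Lambda^2\l^*)^\l$. On the other hand, without i)
the moduli space can be infinite-dimensional, by an example of Xu
\cite[Remark 2]{ES}.

\section{Proofs of Theorems 1 and 2}

\paragraph{}Let $h$ be the operator of contraction with $\lambda$ on
$\cO\otimes\Lambda\g$. Thus $h=\sum_ix_i\iota_i$, where $\iota_i$ is
contraction with the $i$-th element of the dual basis of $\l^*$. On tensors,
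$h$ applies $\lambda$ to the first factor. We have $h^2=0$ and
$$dh+hd=N:=\sum_i(x_i\partial_i+e_i\wedge\iota_i).$$
On terms of degree $k$ with values in $\Lambda^j\l\otimes\Lambda\m$, the
operator $N$ is multiplication by $k+j$. Its kernel is therefore the space
of constants $\Lambda\m$, and $p$ is the projection onto this kernel. Both
$d$ and $h$ commute with $N$. Define $K=N^{-1}h$ where $k+j>0$, and $K=0$ on
$\Lambda\m$. Then
\begin{equation}\label{E:homotopy}
dK+Kd=1-p,\qquad K^2=0,\qquad pK=pd=0.
\end{equation}
The operator $K$ raises the degree in the $x_i$ by one. By i), it preserves
equivariance. It has the same kernel as $h$, so $r$ is radial exactly when
$K\rho=0$.

\paragraph{}\textit{Proof of Theorem \ref{T:main}.} If $r$ is radial, then
$Kd\rho=\rho-\rho(0)$ by (\ref{E:homotopy}), and hence
\begin{equation}\label{E:parts}
pF(\rho)=p\,CYB(r(0)),\qquad
KF(\rho)=\rho-\rho(0)+K\big(\tfrac12[\rho,\rho]+\phi\big).
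\end{equation}

\smallskip
\emph{Step 1: uniqueness.} Let $r$ be a radial dynamical r-matrix and put
$t_0=\rho(0)\in(\Lambda^2\m)^\l$. By (\ref{E:parts}) we have
$r(0)\in\cM_\Omega$ and
\begin{equation}\label{E:rec}
\rho=t_0-K\big(\tfrac12[\rho,\rho]+\phi\big).
\end{equation}
The part of degree $k$ of the right side involves only the parts of $\rho$
of degree less than $k$. So for each $t_0$, equation (\ref{E:rec}) has
exactly one solution. In particular, $r(0)$ determines $r$.

\smallskip
\emph{Step 2: existence.} Given $r_0=\frac\Omega2+t_0\in\cM_\Omega$, let
$\rho$ be the solution of (\ref{E:rec}). It is equivariant, by induction on
the degree. It satisfies $\rho(0)=t_0$, and $K\rho=0$ because $Kt_0=0$ and
$K^2=0$. By (\ref{E:parts}), the function $F=F(\rho)$ satisfies $pF=0$ and
$KF=0$. Now (\ref{E:homotopy}) and the Bianchi identity (\ref{E:bianchi})
give
$$F=KdF=-K[\rho,F].$$
Thus $F=O(k)$ implies $F=O(k+1)$, and so $F=0$. Hence $\frac\Omega2+\rho$
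is a radial dynamical r-matrix with value $r_0$ at the origin.

\smallskip
\emph{Step 3: gauge fixing.} Let $r$ be a dynamical r-matrix with
$K\rho=O(k+1)$; this always holds for $k=0$. Put $\chi=K\rho$ and
$g=e^\chi\in\mathrm{Map}_0(D,G)^\l$. Then $\Ad_g=1+O(k+1)$,
$\theta_i=\partial_i\chi+O(k+1)$ and $c_{ij}\theta_i\wedge\theta_j=O(2k+1)$.
So (\ref{E:gauge}) gives $\rho^g=\rho-dK\rho+O(k+1)$. Since $KdK=K$ by
(\ref{E:homotopy}), it follows that $K\rho^g=O(k+2)$.

Repeating this for $k=0,1,2,\dots$ yields gauge transformations
$g_k=1+O(k+1)$. The products $g_k\cdots g_1g_0$ converge as formal series,
and their limit takes $r$ to a radial dynamical r-matrix.

Finally, $g(0)=1$ and $c_{ij}(0)=0$, so (\ref{E:gauge}) shows that
$p(\rho^g)=p(\rho)$ for every gauge transformation $g$. Two radial elements
of the same class therefore have the same value at $0$, and they coincide
by Step 1. \qed

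\paragraph{}\textit{Proof of Theorem \ref{T:form}.} For a power series
$\psi(z)$ write $\langle\psi\rangle=(1\otimes\psi(\ad\mu))\Omega_\l$.
Invariance of $\Omega_\l$ gives
$(\ad\mu\otimes1)\Omega_\l=-(1\otimes\ad\mu)\Omega_\l$. Since $f$ is odd,
$\langle f\rangle$ is skew, and
$h\langle f\rangle=f(\ad\mu)\mu=f(0)\mu=0$. As $h$ also kills functions
with values in $\Lambda^2\m$, an r-matrix of the stated form is radial.

Conversely, let $r$ be a radial dynamical r-matrix. For
$a,b:D\to\g\otimes\g$ put
$$a*b=(\lambda\otimes1\otimes1)[a^{12},b^{13}].$$
Apply $h$ to the equation $F(\rho)=0$. Because $h\rho=0$, we have
$hd\rho=N\rho$, and the last two terms of $CYB(\rho)$ contribute nothing.
Using (\ref{E:phi}), we obtain
\begin{equation}\label{E:riccati}
N\rho+\rho*\rho+\tfrac14\,\Omega*\Omega=0 .
\end{equation}
The product $*$ raises degrees by one, and $N$ is invertible in positive
degrees, so (\ref{E:riccati}) is again a recursion. Functions with values
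in $\l\otimes\l$ are closed under $*$, and so are those with values in
$\m\otimes\m$. The product of a function of one kind with a function of the
other kind is zero, since $\lambda([\l,\m])=0$. We have
$\rho(0)\in\Lambda^2\m$, so ii) and induction on the degree show that
$\rho=s+t$. Here $t:D\to\Lambda^2\m$, and $s:D\to\Lambda^2\l$ is the unique
solution of
\begin{equation}\label{E:s}
Ns+s*s+\tfrac14\,\Omega_\l*\Omega_\l=0,\qquad s(0)=0 .
\end{equation}

It remains to check that $\langle f\rangle$ solves (\ref{E:s}). Identity
(\ref{E:phi}) for $\Omega_\l$ gives $\Omega_\l*\Omega_\l=\langle z\rangle$.
Hence
$$\langle f\rangle*\langle f\rangle
=\big(f(\ad\mu)\otimes f(\ad\mu)\big)\langle z\rangle=\langle-zf^2\rangle,
\qquad N\langle f\rangle=\langle zf'+2f\rangle .$$
So it is enough to have $zf'+2f-zf^2+\frac z4=0$. Substituting
$f=\frac1z-y$ turns this into $y'=\frac14-y^2$, which holds for
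$y=\frac12\coth\frac z2$. \qed

\paragraph{Remark 3.} By (\ref{E:rec}), each Taylor coefficient of the
radial solution is a polynomial function of $r_0\in\cM_\Omega$. Also, the
proof of Theorem \ref{T:main} uses $\Omega$ only through
$\phi\in(\Lambda^3\g)^\g$. It therefore classifies the equivariant
solutions of $d\rho+\frac12[\rho,\rho]+\phi=0$ for any invariant $\phi$:
their gauge classes correspond to the elements $t_0\in(\Lambda^2\m)^\l$
with $\frac12[t_0,t_0]+\phi=0$ in $\Lambda^3(\g/\l)$.

\end{document}
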